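\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{introtheorem}{Theorem}

\DeclareMathOperator{\sign}{sign}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\scC{\mathscr C}
\def\sfL{\mathsf L}

\title{Separating Hyperplanes and the Hardness of Convex Neural Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A neural code is convex when it lists the intersection patterns of a family of
convex open sets. Kunin, Lienkaemper, and Rosen attached to each uniform
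oriented matroid of rank three a code that is convex exactly when the matroid
is representable, and deduced that recognizing convex codes is NP-hard and
$\exists\R$-hard. We give a shorter proof of both results. Our code consists
of the affine covectors of the matroid, marked by two extra neurons, so its
number of neurons is linear rather than quadratic. Hyperplane separation and
the intermediate value theorem turn any convex realization into a
representation of the matroid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that each neuron in a population fires on a region of a stimulus
space, its \emph{receptive field}. The sets of neurons that fire together form
a \emph{combinatorial neural code}. Motivated by hippocampal place cells, one
asks which codes can be produced by convex open receptive fields in a
Euclidean space of some dimension \cite{CIVY}. Such codes are called
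\emph{convex}.

Kunin, Lienkaemper, and Rosen \cite{KLR} showed that this question contains
the representability problem for uniform oriented matroids of rank three. We
reprove their result with a smaller code, $\scC(\cM,g)$, which is written down
in Definition~\ref{def:code}.

\begin{introtheorem}\label{thm:witness}
Let $\cM$ be a uniform oriented matroid of rank 3 on $n+1$ elements, one of
which is $g$. The following are equivalent for the code $\scC(\cM,g)$, which
has $2n+2$ neurons:
\begin{enumerate}
\item $\cM$ is representable;
\item $\scC(\cM,g)$ is realized by open half-planes in $\R^2$;
\item $\scC(\cM,g)$ is convex.
\end{enumerate}
\end{introtheorem}

As in \cite{KLR}, the theorem of Mn\"ev and Shor then gives the hardness
result.

\begin{introtheorem}\label{thm:hard}
Deciding whether a code, given as a list of codewords, is convex is
$\exists\R$-hard and NP-hard.
\end{introtheorem}

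The proof in \cite{KLR} thickens each pseudoline of $\cM$ into a strip and
covers the strip by a chain of auxiliary fields, using $(n+1)(n+2)$ neurons in
all. One direction identifies three families of forced paths among the
codewords and applies the order-forcing theorem of \cite{JLY}. The other builds
a second oriented matroid and a morphism from its code, and applies a
characterization of polytope convex codes.

We give neurons to the two \emph{sides} of each pseudoline, and none to the
pseudoline itself. The two fields are disjoint, so a hyperplane separates them.
A point on two of these hyperplanes misses four fields, and only one codeword
allows this. That codeword tells us on which side of every other hyperplane
the point lies. Thus the crossings are automatically in the right order, and we
only have to make them occur in a common plane. In the other direction, the
fields are just the sides of the given lines, together with two more
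half-planes. Neither theorem needs order-forcing, morphisms of codes, or the
topological representation theorem.

Several ingredients have appeared before. The reduction from representability,
and the use of two boundary fields to single out a triangle, are from
\cite{KLR}. Jeffs, Lienkaemper, and Youngs use a triangle in one proof of
non-convexity and a hyperplane separating two fields in another
\cite[Section 3.2]{JLY}. Bertschinger et al.\ \cite{BEKMW} recover a straight
arrangement from separating hyperplanes, in a problem where the dimension is
fixed. The covectors are viewed as a code on the signed ground set in
\cite[Section 5.2]{Lie}; we recall that an early preprint version of \cite{KLR}
also considered this code in connection with representability, but have not
been able to consult it. Our contribution is the observation that two more
neurons make separation sufficient, whatever the dimension of the realization.

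Section~\ref{sec:background} fixes notation and defines the code.
Section~\ref{sec:nonconvex} proves the two theorems. It also recovers the
result of \cite{KLR} that infinitely many non-convex codes lie below oriented
matroids. Section~\ref{sec:questions} poses two questions.

\section{Background}\label{sec:background}

\subsection{Oriented matroids}\label{sec:OM}

We follow \cite{BLSWZ}. An oriented matroid on $E$ is given by its
\emph{covectors}, which are sign vectors in $\{+,0,-\}^E$. It is
\emph{representable} if there are linear forms $L_e$, $e\in E$, on a real
vector space whose sign vectors $(\sign L_e(v))_{e\in E}$ are exactly the
covectors. The dimension of the space can then be taken to be the rank. The
minimal nonzero covectors are the \emph{cocircuits}, and they determine the
oriented matroid. We use two textbook facts.
\begin{itemize}
\item[(F1)] In a uniform oriented matroid of rank 3, exactly two nonzero
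covectors $V$ and $-V$ vanish on any given pair of elements. They have no other
zeros, and the covectors obtained in this way are the cocircuits.
\item[(F2)] Every oriented matroid of rank 2 is representable.
\end{itemize}

Throughout, $\cM$ is uniform of rank 3 on $[n]\cup\{g\}$. We write its
covectors as $(X,t)$, where $X\in\{+,0,-\}^n$ and $t$ is the sign at $g$. The
\emph{affine covectors} form the set
\[
\cA=\{X \mid (X,+)\text{ is a covector of }\cM\}.
\]
By (F1), for $i\ne j$ exactly one member of $\cA$ vanishes at both $i$ and $j$.
We call it $V^{ij}$.

Let $\Lambda$ consist of the $2n+1$ weakly decreasing sign vectors of length
$n$ with at most one zero. Its only member vanishing at $i$ is
\[
Y^i=(\underbrace{+,\dots,+}_{i-1},0,\underbrace{-,\dots,-}_{n-i}).
\]
The covectors $(X,0)$ form the contraction $\cM/g$, which is uniform of rank 2.
By (F2), it comes from $n$ distinct lines through the origin of $\R^2$. Walk
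halfway around the origin, number the lines in the order they are crossed, and
orient each so that it is crossed from $-$ to $+$. The sign vectors met on this
half of the circle are those of $\Lambda$, and the other half gives $-\Lambda$.
We then say that $(\cM,g)$ is in \emph{standard form}. Relabeling and
reorienting do not affect representability, so we always assume standard form.
The cocircuits of $\cM$ are then
\begin{equation}\label{eq:cocircuits}
\pm(V^{ij},+)\quad(i\neq j)\qquad\text{and}\qquad \pm(Y^i,0)\quad(i\in[n]).
\end{equation}

\subsection{Combinatorial codes}

A \emph{code} is a family of subsets, called \emph{codewords}, of a finite set
of \emph{neurons}. Given a set $K$ and a subset $U_e\subseteq K$ for each neuron
$e$, the codeword of a point $p\in K$ is $\{e\mid p\in U_e\}$. The sets $U_e$
\emph{realize} the code formed by the codewords of all points of $K$. A code is
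\emph{convex} if it has a realization in which $K$ and all the $U_e$ are convex
open subsets of some $\R^d$.

\subsection{A code from an oriented matroid}

Take neurons $1,\dots,n$ and $\bar1,\dots,\bar n$, and identify a sign vector
$X$ with the set $\{i\mid X_i=+\}\cup\{\bar i\mid X_i=-\}$. In particular,
$[n]$ and $[\bar n]$ are the all-plus and all-minus vectors, and both belong to
$\Lambda\cap(-\Lambda)$. Take two further neurons $\alpha$ and $\beta$, and
abbreviate $X\cup\{\alpha\}$ to $X\alpha$, and so on.

\begin{defn}\label{def:code}
The code of $(\cM,g)$ is
\[
\scC(\cM,g)=\cA\ \cup\ \{X\alpha\mid X\in\Lambda\}\ \cup\
\{X\beta\mid X\in-\Lambda\}\ \cup\ \{[\bar n]\alpha\beta\}.
\]
\end{defn}

In a picture of $\cA$ by pseudolines running from left to right, $\alpha$ fires
to the left of all crossings and $\beta$ fires to the right of them. The two
fields meet below all the pseudolines.

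\section{Convex and non-convex codes}\label{sec:nonconvex}

\subsection{Convexity and representability}

We begin with the main implication.

\begin{prop}\label{prop:main}
If $\scC(\cM,g)$ is convex, then $\cM$ is representable.
\end{prop}

\begin{proof}
Fix a convex realization in $K\subseteq\R^d$. For each $i$, the convex open
sets $U_i$ and $U_{\bar i}$ are nonempty and disjoint. Hence some affine
function $\ell_i$ is positive on $U_i$ and negative on $U_{\bar i}$. For
$p\in K$, let $s(p)=(\sign\ell_i(p))_{i\in[n]}$, and let $X(p)$ be the codeword
of $p$ with $\alpha$ and $\beta$ removed. The choice of the $\ell_i$ says that
\begin{equation}\label{eq:key}
X(p)_i\ne0\quad\Longrightarrow\quad s(p)_i=X(p)_i .
\end{equation}
In particular, $X(p)_i=0$ whenever $\ell_i(p)=0$. Choose points $o,a,b$ with
codewords $[\bar n]\alpha\beta$, $[n]\alpha$, $[n]\beta$, respectively
(Figure~\ref{fig:triangle}).

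\smallskip
\noindent\textbf{Claim 1:} For each $i$ there are $a_i\in\overline{oa}$ and
$b_i\in\overline{ob}$ with $s(a_i)=Y^i$ and $s(b_i)=-Y^i$.

Since $\ell_i(o)<0<\ell_i(a)$, the function $\ell_i$ vanishes at a point $a_i$
of $\overline{oa}$. This segment lies in $U_\alpha$, so $X(a_i)$ is a member of
$\Lambda$ vanishing at $i$. Thus $X(a_i)=Y^i$, and \eqref{eq:key} gives
$s(a_i)=Y^i$. The same argument in $U_\beta$ gives $b_i$.

\smallskip
\noindent\textbf{Claim 2:} For $i\neq j$ there is
$v_{ij}\in\overline{a_ib_i}$ with $s(v_{ij})=V^{ij}$.

By Claim 1, $\ell_j$ has opposite signs at $a_i$ and $b_i$, so it vanishes at a
point $v_{ij}\in K$ between them. So does $\ell_i$. The only codeword with zeros
at both $i$ and $j$ is $V^{ij}$, and it has no other zeros. Thus
$X(v_{ij})=V^{ij}$, and \eqref{eq:key} gives $s(v_{ij})=V^{ij}$.

\smallskip
Now let $\cN$ be the oriented matroid of the following linear forms on $\R^3$:
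\[
L_i(\lambda)=\lambda_0\ell_i(o)+\lambda_1\ell_i(a)+\lambda_2\ell_i(b)
\quad(i\in[n]),\qquad
L_g(\lambda)=\lambda_0+\lambda_1+\lambda_2 .
\]
If $p=\lambda_0o+\lambda_1a+\lambda_2b$ is a convex combination, then
$L_i(\lambda)=\ell_i(p)$ and $L_g(\lambda)=1$. So the coefficient vector of
$v_{ij}$ has signs $(V^{ij},+)$, and that of $a_i$ minus that of $b_i$ has signs
$(Y^i,0)$. By \eqref{eq:cocircuits}, every cocircuit of $\cM$ is a covector of
$\cN$. Among any three of the forms, each is therefore nonzero at a vector
where the other two vanish. Hence any three are independent, and $\cN$ is
uniform of rank 3. By (F1), $\cN$ has no further cocircuits, so $\cN=\cM$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\draw[line width=9pt,gray!30,line cap=round] (-4,4)--(0,0);
\draw[line width=9pt,gray!30,line cap=round] (4,4)--(0,0);
\draw (-4,4)--(0,0)--(4,4);
\draw[dashed] (-4,4)--(4,4);
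\draw[thick] (-1,1)--(3.4,3.4) (-2.2,2.2)--(2.6,2.6) (-3.2,3.2)--(1,1);
\foreach \x/\y/\t in {-1/1/a_1,-2.2/2.2/a_2,-3.2/3.2/a_3,-4/4/a}
  {\fill (\x,\y) circle (2pt); \node at (\x-0.45,\y-0.3) {$\t$};}
\foreach \x/\y/\t in {3.4/3.4/b_1,2.6/2.6/b_2,1/1/b_3,4/4/b}
  {\fill (\x,\y) circle (2pt); \node at (\x+0.45,\y-0.3) {$\t$};}
\fill (0,0) circle (2pt); \node at (0,-0.45) {$o$};
\fill (1.813,2.534) circle (2pt); \node at (1.6,2.9) {$v_{12}$};
\end{tikzpicture}
\caption{The separating hyperplanes cut the triangle $oab$ in chords that
cross pairwise. The shaded sides lie in $U_\alpha$ and $U_\beta$.}
\label{fig:triangle}
\end{figure}

For the converse we only need straight lines, but allowing bends costs nothing
and will be useful in Section~\ref{sec:below}. A \emph{drawing} of $(\cM,g)$ is
a list of continuous functions $f_1,\dots,f_n:\R\to\R$, each with finitely many
linear pieces, such that
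\begin{itemize}
\item any two graphs meet exactly once, and cross there;
\item $f_1<\dots<f_n$ to the left of all crossings;
\item the sign vectors $(\sign(y-f_i(x)))_{i\in[n]}$ of the points
$(x,y)\in\R^2$ form the set $\cA$.
\end{itemize}
By rescaling first $x$ and then $y$, we may assume that all crossings have
$|x|<1$, that $|f_i(0)|<1$, and that all slopes lie in $(-1,1)$.

\begin{lem}\label{lem:drawing}
For such a drawing, $\scC(\cM,g)$ is realized in $\R^2$ by
\[
U_i=\{y>f_i(x)\},\quad U_{\bar i}=\{y<f_i(x)\},\quad
U_\alpha=\{y<-2x-4\},\quad U_\beta=\{y<2x-4\}.
\]
\end{lem}

\begin{proof}
The graphs lie in the interior of $B=\{|y|\le1+|x|\}$. So points below $B$ have
sign vector $[\bar n]$, and each vertical line attains all of its sign vectors
within $B$. These sign vectors form $\Lambda$ if $x\le-1$, and $-\Lambda$ if
$x\ge1$. Note also that the points of $U_\alpha$ with $x\ge-1$, and those of
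$U_\beta$ with $x\le1$, lie below $B$.

It follows that sign vectors belong to $\Lambda$ on $U_\alpha$, belong to
$-\Lambda$ on $U_\beta$, and equal $[\bar n]$ on $U_\alpha\cap U_\beta$. So the
codeword of every point is in $\scC(\cM,g)$. Conversely, each $X\in\cA$ occurs
at a point of $B$ with $|x|\le1$, which is in neither $U_\alpha$ nor $U_\beta$.
The segments $B\cap\{x=-6\}\subseteq U_\alpha\setminus U_\beta$ and
$B\cap\{x=6\}\subseteq U_\beta\setminus U_\alpha$ supply the codewords $X\alpha$
and $X\beta$. The point $(0,-5)$ supplies $[\bar n]\alpha\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{prop:main}.
Assume (1), and represent $\cM$ by forms on $\R^3$. Choose coordinates so that
$L_g=z$ and the vector $(0,1,0)$ has signs $([n],0)$. After positive scaling,
$L_i=y-m_ix-c_iz$. The vectors $(-1,y,0)$ sweep out one of the two arcs
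$\Lambda,-\Lambda$ from $[\bar n]$ to $[n]$. Replacing $x$ by $-x$ if necessary,
we may assume it is $\Lambda$, which means that $m_1>\dots>m_n$. Setting $z=1$
shows that the functions $f_i(x)=m_ix+c_i$ form a drawing. The sets in
Lemma~\ref{lem:drawing} are then open half-planes, which proves (2).
\end{proof}

\subsection{Recognizing convex codes is NP-hard}

The class $\exists\R$ consists of the problems that reduce in polynomial time
to deciding whether a system of polynomial equations and inequalities with
integer coefficients has a real solution. It contains NP. We use the same
source of hardness as \cite{KLR}.

\begin{thm}[Mn\"ev \cite{Mnev}, Shor \cite{Shor}]\label{thm:mnev}
It is $\exists\R$-complete to decide whether a uniform oriented matroid of rank
3, given by its covectors, is representable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given the covectors of $\cM$, pick any element $g$. To find a standard form,
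start at a covector whose only zero is at $g$, and pass $n$ times to another
such covector by flipping one entry that has not yet been flipped. This is the
walk of Section~\ref{sec:OM}, and it takes polynomial time. We then list
$\scC(\cM,g)$ by copying $\cA$ and appending $4n+3$ codewords. By
Theorem~\ref{thm:witness}, this reduces the problem of Theorem~\ref{thm:mnev} to
deciding convexity.
\end{proof}

\begin{rmk}
Intersecting the half-planes with a large open square preserves the code, and
so does taking products with an open cube. The same reduction therefore proves
hardness for realizations by interiors of polytopes, and for realizations in
any fixed dimension $d\ge2$. If one prefers the convention $K=\R^d$, add $g$ to
every codeword and adjoin $\varnothing$; the field $U_g$ then plays the role of
$K$.
\end{rmk}

\subsection{Non-convex codes below oriented matroids}\label{sec:below}

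The codes of \cite{KLR} have one more feature, which ours share. Write
$\sfL^+\cN$ for the code formed by the positive parts of the covectors of an
oriented matroid $\cN$. We say a code \emph{lies below} $\cN$ if it is a minor
of $\sfL^+\cN$ in the order of Jeffs \cite{Jeffs}. We need only two kinds of
minor: keeping the codewords that contain a given neuron, and deleting a
neuron.

\begin{prop}\label{prop:below}
Every pair $(\cM,g)$ has a standard form for which $\scC(\cM,g)$ lies below an
oriented matroid of rank 3.
\end{prop}

\begin{proof}
By the topological representation theorem, $\cA$ is the set of sign vectors of
a simple arrangement of pseudolines, and this arrangement can be drawn as a
wiring diagram \cite{FL,Goodman}, \cite[Chapter 6]{BLSWZ}. Number the wires from
bottom to top at the left, and call their upper sides positive. This gives a
standard form and a drawing, which we rescale as above.

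The boundaries of $U_\alpha$ and $U_\beta$ have slopes $-2$ and $2$, so they
cross each other and each wire exactly once. We thus have an arrangement of
$n+2$ pseudolines, with positive sides $U_1,\dots,U_n,U_\alpha,U_\beta$. Its
sign vectors are the affine covectors of a rank 3 oriented matroid on
$[n]\cup\{\alpha,\beta,g\}$. Add an element $\bar i$ antiparallel to each $i$,
and call the result $\cN$. By Lemma~\ref{lem:drawing}, keeping the codewords of
$\sfL^+\cN$ that contain $g$ and then deleting $g$ yields $\scC(\cM,g)$.
\end{proof}

\begin{cor}
Infinitely many pairwise non-isomorphic non-convex codes lie below oriented
matroids.
\end{cor}

\begin{proof}
There are non-representable uniform oriented matroids of rank 3 on arbitrarily
many elements \cite[Section 8.3]{BLSWZ}. Apply Theorem~\ref{thm:witness} and
Proposition~\ref{prop:below} to them. The resulting codes have unboundedly many
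codewords.
\end{proof}

\begin{ex}
The uniform non-Pappus matroid has nine elements, so $n=8$. It gives a
non-convex code on $18$ neurons, where the construction of \cite{KLR} uses $90$.
\end{ex}

\section{Open questions}\label{sec:questions}

In Proposition~\ref{prop:main}, the neurons $\alpha$ and $\beta$ serve only to
produce a triangle in which all the separating hyperplanes cross.

\begin{question}
Can the code $\cA$ be convex when $\cM$ is not representable?
\end{question}

Uniformity enters when a codeword is recovered from two of its zeros. If three
pseudolines meet at a point, their separating hyperplanes need not do so.

\begin{question}
Is there an equally direct construction, with a linear number of neurons, for
oriented matroids of rank 3 that are not uniform?
\end{question}

\end{document}
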